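\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\EE{\mathcal E}
\def\I{\mathcal I}
\def\OO{\mathcal O}
\def\W{\mathcal W}
\def\Om{\Omega}

\begin{document}

\title{Products of infinite sets in sets of return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a higher order intersectivity theorem which needs no commutativity. Let a countable group act on a probability space preserving the measure, let $E$ be a measurable set, and let $H_1,H_2,\ldots$ be infinite subgroups. Then for almost every $x\in E$ there are infinite sets $B_j\subset H_j$ with $B_1\cdots B_kx\subset E$ for all $k$. As an application we determine, for every countably infinite amenable group, which ordered products of $k$ infinite sequences occur in all sets of positive one-sided density.
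\end{abstract}

\maketitle

\section{Introduction}

The sumset theorems of Moreira, Richter and Robertson \cite{MRR} and of Kra, Moreira, Richter and Robertson \cite{KMRR1} find sums of infinite sets inside every dense set of integers. Here we study products of arbitrarily many infinite sets whose elements do not commute.

\subsection{Infinite sumsets and product sets}\
\medskip

Let $G$ be a countably infinite amenable group. A set $A\subset G$ has \emph{positive left density} if $\limsup_n|A\cap\Phi_n|/|\Phi_n|>0$ for some left F{\o}lner sequence $(\Phi_n)$. It has \emph{positive two-sided density} if $(\Phi_n)$ can be chosen two-sided.

\begin{thm}[{\cite[Theorem 1.3]{MRR}}]
Every set of positive two-sided density in $G$ contains $B_1B_2$ for some infinite sets $B_1,B_2$.
\end{thm}

The analogue for $k$ infinite sets was proved for the integers in \cite{KMRR1}. It was extended to all countable abelian groups by Li and Su \cite{LS} and by Ackelsberg, Jamneshan and Shalom \cite{AJS}. Two problems for general amenable groups are raised in \cite[Questions 5.19 and 5.20]{KMRR2} and again in \cite{AJS}. The first asks for more than two factors. The second asks what happens when the density is only one-sided.

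For one-sided density the relative order of the factors matters. Charamaras and Mountakis \cite{CM} showed, for a large class of groups, that a set of positive left density contains a translate of some $\{b_mb_n:m<n\}$. They also showed that this can fail for $\{b_mb_n:m>n\}$. This leads to the following notion.

\begin{de}
Let $\sigma$ be a permutation of $\{1,\ldots,k\}$. A set $A\subset G$ \emph{contains a $\sigma$-ordered product} if there are injective sequences $(b_{i,n})_{n\in\N}$, $1\le i\le k$, such that
$$b_{1,n_1}b_{2,n_2}\cdots b_{k,n_k}\in A\quad\text{whenever}\quad n_{\sigma(1)}<n_{\sigma(2)}<\cdots<n_{\sigma(k)}.$$
\end{de}

\subsection{Intersectivity}\
\medskip

Let a countable group $\Gamma$ act on a probability space $(X,\mu)$ preserving $\mu$. A set $R\subset\Gamma$ is \emph{intersective for} a measurable set $E$ if $\mu(\bigcap_{\gamma\in F}\gamma^{-1}E)>0$ for every finite $F\subset R$.

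By Bergelson's lemma \cite{B85}, if $\mu(E)>0$ then every infinite subset of $\Gamma$ has an infinite subset which is intersective for $E$. Bergelson and Rodr\'iguez-Mart\'in \cite{BRM} showed that, in any countably infinite group, $\{\gamma:\mu(E\cap\gamma E)>0\}$ contains a product of two sets of positive upper density. For three factors, the corresponding statement about $B\times B\times B$ fails already in $\Z^3$, by work of Bergelson and Ruzsa \cite{BR}.

Suppose that we look for infinite sets $B_j$ such that $B_1\cdots B_k$ is intersective. If elements of different sets commute, the sets can be built one element at a time by Poincar\'e recurrence. In general a new element $h\in B_j$ acts through all the conjugates $v^{-1}hv$ with $v\in B_{j+1}\cdots B_k$. The same argument would then need multiple recurrence for non-commuting transformations, which is false \cite{BL}.

\subsection{Main results}\
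\medskip

Our main theorem says that no commutativity is needed after all.

\begin{thm}\label{main}
Let a countable group $\Gamma$ act on a probability space $(X,\mu)$ preserving $\mu$. Let $\mu(E)>0$, and let $H_1,H_2,\ldots$ be infinite subgroups of $\Gamma$. Then there are infinite sets $B_j\subset H_j$, each containing the identity, such that $\bigcup_kB_1\cdots B_k$ is intersective for $E$.
\end{thm}

\begin{cor}\label{ae}
In the same setting, for almost every $x\in E$ there are infinite sets $B_j\subset H_j$ such that $B_1\cdots B_kx\subset E$ for all $k$.
\end{cor}

For example, let $T_1,\ldots,T_k$ be arbitrary invertible measure preserving transformations. Then for almost every $x\in E$ the set $\{(n_1,\ldots,n_k):T_1^{n_1}\cdots T_k^{n_k}x\in E\}$ contains a Cartesian product of infinite sets.

In amenable groups the factors can be confined to translates of prescribed dense sets.

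\begin{thm}\label{dense}
Let $G$ be a countably infinite amenable group and $k\ge2$.
\begin{enumerate}
\item Let $A,D_1,\ldots,D_{k-1}\subset G$ have positive left density. There are injective sequences $(b_{i,n})_n$ such that
$$b_{1,n_1}\cdots b_{k,n_k}\in A\quad\text{whenever}\quad n_k=\max_in_i .$$
The $k$-th sequence lies in $A$, and for $i<k$ the $i$-th sequence lies in a left translate of $D_i$.
\item Let $A$ have positive two-sided density and let $1\le j\le k$. There are injective sequences $(b_{i,n})_n$, each lying in a left or right translate of $A$, such that $b_{1,n_1}\cdots b_{k,n_k}\in A$ whenever $n_j=\max_in_i$.
\end{enumerate}
\end{thm}

No condition is placed on the relative order of the other $k-1$ indices. The one-sided problem for ordered products now has a complete answer. Recall that the \emph{FC-centre} of $G$ is the subgroup of elements whose conjugacy class is finite.

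\begin{thm}\label{class}
Let $G$ be a countably infinite amenable group and let $\sigma$ be a permutation of $\{1,\ldots,k\}$, $k\ge 2$. The following are equivalent:
\begin{enumerate}
\item every set of positive left density in $G$ contains a $\sigma$-ordered product;
\item $\sigma(k)=k$, or the FC-centre of $G$ is infinite.
\end{enumerate}
When they hold, one choice of sequences serves all permutations with the same value of $\sigma(k)$.
\end{thm}

If $G$ has an infinite abelian subgroup, the use of Theorem \ref{main} in the proof of Theorem \ref{class} can be replaced by Poincar\'e recurrence inside that subgroup. This shortcut does not give Theorems \ref{main} and \ref{dense}, where the location of the factors is prescribed.

To prove Theorem \ref{main} we build an extension of $X$ which carries the iterated limits of $1_E(b_1\cdots b_kx)$ in all orders at once. These limits play the role of the Erd\H{o}s cubes of \cite{KMRR1}, and as in \cite{LS} the factors are added one at a time. The new feature is that different orders give different limits. Proposition \ref{key} shows that they can be made to agree with positive probability. Our use of conditional independence draws on the measure theoretic approaches to hypergraph removal of Elek and Szegedy \cite{ES} and of Austin \cite{Au}.

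We do not settle the first problem of \cite{KMRR2,AJS}. Theorem \ref{dense}(2) treats each position of the largest index separately, so what remains is the following.

\begin{ques}
Let $A$ have positive two-sided density. Can the same $k$ sequences serve all positions $j$ of the largest index?
\end{ques}

\section{Preliminaries}

\subsection{Probability spaces}\
\medskip

All $\sigma$-algebras are taken modulo null sets, and they need not be countably generated. Functions are real valued, and $F\in\A$ means that $F$ is bounded and $\A$-measurable. An \emph{embedding} of $\A$ into $\B$ is an integral preserving unital algebra homomorphism $L^\infty(\A)\to L^\infty(\B)$. It identifies $\A$ with a sub-$\sigma$-algebra of $\B$, and we apply it to sets as well as to functions.

A finitely additive probability on a Boolean algebra extends to a probability measure on the Stone space. We call the result its \emph{completion}. In particular, two probability spaces with a common sub-$\sigma$-algebra have a relatively independent product over it.

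For $\C\subset\A\cap\B$ we write $\A\perp_{\C}\B$ if $\E(F|\A)\in\C$ for all $F\in\B$. This is conditional independence over $\C$, and it is symmetric in $\A$ and $\B$.

\subsection{Means}\
\medskip

A mean $m$ on a countable group $H$ is \emph{averaging} if
$$m_h\langle U_h\xi,\eta\rangle=\langle P\xi,\eta\rangle$$
for every unitary representation $U$ of $H$ and all vectors $\xi,\eta$. Here $m_h$ denotes the mean in the variable $h$, and $P$ is the projection onto the invariant vectors. Taking adjoints, the same identity holds when $U_gU_h=U_{hg}$.

\begin{lem}\label{means}
Let $H$ be a countably infinite group.
\begin{enumerate}
\item $H$ has an averaging mean, and every averaging mean vanishes on finite sets.
\item If $H$ is amenable and $D\subset H$ has positive left density, there is an averaging mean $m$ with $\sup_Fm(FD)=1$, where $F$ ranges over the finite subsets of $H$.
\end{enumerate}
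\end{lem}

\begin{proof}
(1) Let $\rho$ be a probability measure on $H$ with full support. By strict convexity, a vector fixed by $\sum_h\rho(h)U_h$ is invariant. By the mean ergodic theorem for contractions, any limit point of $\frac1N\sum_{n=1}^N\rho^{*n}$ is therefore averaging. The second claim follows by taking for $U$ the regular representation.

(2) A limit along the F{\o}lner sequence gives a left invariant mean $m'$ with $m'(D)>0$. Put $m(S)=\lim_{F\uparrow H}m'(S\cap FD)/m'(FD)$. This is a left invariant mean with $\sup_Fm(FD)=1$. The weak mean of $U_h\xi$ is an invariant vector, and it has the same inner product as $\xi$ with every invariant vector. So it equals $P\xi$.
\end{proof}

\subsection{Independent families}\
\medskip

Let $P$ be a finite partially ordered set and let $(\A_f)_{f\in P}$ be an increasing family of $\sigma$-algebras. For a down-set $D\subset P$ put $\A_D=\bigvee_{f\in D}\A_f$, and write $\A_{<f}=\bigvee_{g<f}\A_g$. The family is \emph{independent} if $\A_D\perp_{\A_{D\cap D'}}\A_{D'}$ for all down-sets $D,D'$. Part (1) of the next lemma is a form of the directed Markov property \cite{LDLL}.

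\begin{lem}\label{ind}\
\begin{enumerate}
\item Let $f_1,f_2,\ldots$ be an enumeration of $P$ which respects the order. If $\A_{f_r}\perp_{\A_{<f_r}}\bigvee_{i<r}\A_{f_i}$ for all $r$, then the family is independent.
\item Let $(\A_f)$ and $(\A'_f)$ be independent. Isomorphisms $\A_f\to\A'_f$ which are compatible with the inclusions extend to an isomorphism $\A_P\to\A'_P$.
\item Let $(\A_f)$ be independent, let $D,D_1,\ldots,D_n$ be down-sets, and let $F\in\A_D$ and $b_j\in\A_{D_j}$ with $|b_j|\le1$. Then there are $c_j\in\A_{D\cap D_j}$ with $|c_j|\le1$ and $\int F\prod_jb_j\le\int F\prod_jc_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $|D\cup D'|$. Let $f$ be the last element of $D\cup D'$, say $f\in D$. Let $F_1\in\A_f$ and $F_2\in\A_{D\setminus f}$. If $f\notin D'$, then
$$\E(F_1F_2|\A_{(D\cup D')\setminus f})=\E(F_1|\A_{<f})F_2\in\A_{D\setminus f},$$
and the inductive hypothesis applies. If $f\in D'$, take $G_1\in\A_f$ and $G_2\in\A_{D'\setminus f}$, and put $F_2'=\E(F_2|\A_{(D\cap D')\setminus f})$. Then
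\begin{align*}
\int F_1F_2G_1G_2&=\int\E(F_1G_1|\A_{<f})F_2G_2\\
&=\int\E(F_1G_1|\A_{<f})F_2'G_2=\int F_1F_2'G_1G_2 .
\end{align*}
Hence $\E(F_1F_2|\A_{D'})=F_1F_2'\in\A_{D\cap D'}$.

(2) Let $f$ be maximal in $P$. For $F_1\in\A_f$ and $F_2\in\A_{P\setminus f}$ we have $\int F_1F_2=\int\E(F_1|\A_{<f})F_2$, and likewise in the second family. The claim follows by induction on $|P|$.

(3) Put $Q=D\cup\bigcup_jD_j$. If $Q=D$ there is nothing to prove. Otherwise choose a maximal element $f$ of $Q$ outside $D$. For those $j$ with $f\in D_j$ write $b_j=\beta_j(Y,R_j)$. Here $Y\in\A_f$ does not depend on $j$, $R_j\in\A_{D_j\setminus f}$, and $\beta_j$ is a Borel function with $|\beta_j|\le1$.

The conditional distribution of $Y$ given $\A_{Q\setminus f}$ is $\A_{<f}$-measurable. So are its quantiles $Y_u$, $0<u<1$. Put $b_j^u=\beta_j(Y_u,R_j)$ if $f\in D_j$, and $b_j^u=b_j$ otherwise. Then $b_j^u\in\A_{D_j\setminus f}$ and
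$$\int F\prod_jb_j=\int_0^1\Big(\int F\prod_jb_j^u\Big)du .$$
Choose $u$ for which the inner integral is at least its average, and use induction on $|Q|$.
\end{proof}

\subsection{Ultrapowers along a mean}\
\medskip

Let $m$ be a mean on a countable set $H$, and let $\W$ be the $\sigma$-algebra of a probability space. Give the Boolean algebra of all families $(A_h)_{h\in H}$ of sets in $\W$ the measure $m_h\PP(A_h)$. We denote its completion by $\OO\W$.

A uniformly bounded family $(F_h)$ of functions defines an element of $L^\infty(\OO\W)$ with integral $m_h\int F_h$. Such elements are dense in $L^1(\OO\W)$. The constant families form a copy of $\W$. For $\A\subset\W$, the families with values in $\A$ generate a copy of $\OO\A$.

\begin{lem}\label{ultra}
Let $(\A_f)$ be an independent family in $\W$, and let $D,D_1,\ldots,D_n$ be down-sets, $n\ge0$. Put $\C=\A_D\vee\bigvee_j\OO\A_{D\cap D_j}$. Then
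$$\OO\A_D\perp_{\C}\Big(\W\vee\bigvee_j\OO\A_{D_j}\Big).$$
\end{lem}

\begin{proof}
Let $\Phi\in\OO\A_D$ satisfy $\E(\Phi|\C)=0$. Since $\Phi$ may be replaced by $-\Phi$, it suffices to show that $\int\Phi w\prod_jb_j\le0$ for all $w\in\W$ and all families $b_j=(b_{j,h})_h$ in $\A_{D_j}$.

We may replace $w$ by its conditional expectation on $\A_D\vee\bigvee_j\A_{D_j}$. By linearity and approximation we may then assume that $w=a\prod_jw_j$ with $a\in\A_D$ and $w_j\in\A_{D_j}$. Absorb $w_j$ into $b_j$ and rescale. Thus $w=a\in\A_D$ and $|a|,|b_j|\le1$.

Choose a family $F=(F_h)$ in $\A_D$ with $\|F-\Phi\|_1<\varepsilon$. For each $h$ apply Lemma \ref{ind}(3) to $F_ha$ and the functions $b_{j,h}$. This gives families $c_j=(c_{j,h})_h$ in $\A_{D\cap D_j}$, bounded by $1$, such that
$$\int\Phi a\prod_jb_j\le\int Fa\prod_jc_j+\varepsilon\le\int\Phi a\prod_jc_j+2\varepsilon=2\varepsilon .$$
As $\varepsilon>0$ is arbitrary, the lemma follows.
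\end{proof}

\section{Products of infinite sets}

In this section we first construct the space of iterated limits. We then prove a recurrence property which allows a new factor to be inserted. After a counterexample, we deduce the main results.

\subsection{Free extensions}\
\medskip

Let $V$ be a finite set of \emph{letters}. Each letter $p$ comes with a mean $m_p$ on a countable set $H_p$, and $\OO_p$ denotes the corresponding ultrapower.

\begin{de}
A \emph{$V$-extension} of $\W$ consists of an increasing family of $\sigma$-algebras $(\Om_S)_{S\subset V}$ in a probability space and embeddings $\iota_p:\OO_p\Om_{V\setminus p}\to\Om_V$ for $p\in V$. We require that $\iota_p$ is the identity on constant families, that $\Om_\emptyset=\W$, and that
$$\Om_S=\bigvee_{p\in S}\iota_p\OO_p\Om_{S\setminus p}\qquad(S\ne\emptyset).$$
\end{de}

One may think of $\iota_p$ as a random limit in the $p$-th variable. We need notation for the orders in which such limits are taken.

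A \emph{base} is an independent family $(\W_b)_{b\in\mathfrak B}$ in $\W$, where $\mathfrak B$ has a least and a greatest element, and the greatest element corresponds to $\W$. The \emph{trivial base} has one element. A \emph{string} is a sequence $p_1\ldots p_rb$, where $r\ge0$, the $p_i$ are distinct letters and $b\in\mathfrak B$. A \emph{language} is a nonempty set of strings which is closed under deleting letters and under decreasing $b$. Unions and intersections of languages are languages.

For a language $L$, the set $L_p=\{u:pu\in L\}$ is either empty or a language which does not use $p$. Define recursively
\begin{equation}\label{lang}
\Om(L)=\bigvee_{b\in L\cap\mathfrak B}\W_b\ \vee\bigvee_{p:\,L_p\ne\emptyset}\iota_p\OO_p\Om(L_p).
\end{equation}
This is increasing in $L$. If $L$ consists of all strings with letters in $S$, then $\Om(L)=\Om_S$.

\begin{de}
The extension is \emph{free over the base} if for all languages $L,L^1,\ldots,L^n$,
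\begin{equation}\label{free}
F\in\bigvee_j\Om(L^j)\quad\Longrightarrow\quad\E(F|\Om(L))\in\bigvee_j\Om(L\cap L^j).
\end{equation}
It is \emph{free} if it is free over the trivial base.
\end{de}

\begin{prop}\label{exist}
Every $\W$ has a free $V$-extension. An isomorphism $\W\to\W'$ extends uniquely to an isomorphism between free $V$-extensions which commutes with all the $\iota_p$. A free extension is free over every base.
\end{prop}

\begin{proof}
Fix a base. Call a language \emph{principal} if it is of the form $[b]=\{b'\in\mathfrak B:b'\le b\}$, or of the form $\langle p,L\rangle=L\cup pL$ where the language $L$ does not use $p$. In the second case $p$ and $L$ are uniquely determined. By \eqref{lang},
$$\Om([b])=\W_b,\qquad\Om(\langle p,L\rangle)=\iota_p\OO_p\Om(L),$$
and every $\Om(L)$ is generated by the $\Om(K)$ with $K\subset L$ principal. Order the principal languages by inclusion. By Lemma \ref{ind}(1), property \eqref{free} holds if and only if the family $(\Om(K))_K$ is independent.

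List the principal languages in a way that respects inclusion, beginning with the languages $[b]$. These are realised in $\W$. Suppose that the languages before $K=\langle p,L\rangle$ have been realised as an independent family, so that $\Om(L)$ is already defined. A principal language $K'\subset K$ is either contained in $L$ or equal to $\langle p,L'\rangle$ with $L'\subset L$. Inside $\OO_p\Om(L)$ we attach to it the $\sigma$-algebra $\Om(K')$ in the first case and $\OO_p\Om(L')$ in the second.

The resulting family is independent. To see this, list the languages contained in $L$ first, and apply Lemma \ref{ultra} and Lemma \ref{ind}(1). By Lemma \ref{ind}(2), its members with $K'\ne K$ generate a copy of the $\sigma$-algebra $\bigvee_{K'\subsetneq K}\Om(K')$ of the space built so far. Form the relatively independent product of that space and $\OO_p\Om(L)$ over this $\sigma$-algebra, and define $\iota_p$ on $\OO_p\Om(L)$ to be the inclusion. The enlarged family is independent by Lemma \ref{ind}(1).

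At the end we have a $V$-extension which is free over the given base. It is also free over the trivial base, as one sees from the languages in which the last symbol is unrestricted.

Now take two free extensions and an isomorphism between their bottom $\sigma$-algebras. We extend it along the list of principal languages for the trivial base. Lemma \ref{ind}(2) defines it on $\Om(L)$, and applying it to each member of a family defines it on $\Om(\langle p,L\rangle)$. Uniqueness is clear. In particular, any free extension of $\W$ is isomorphic to the one constructed for any given base. This proves the last assertion.
\end{proof}

For $T\subset V$ and $\A\subset\Om_{V\setminus T}$ define
$$\emptyset[\A]=\A,\qquad T[\A]=\bigvee_{p\in T}\iota_p\OO_p\big((T\setminus p)[\A]\big)\quad(T\neq\emptyset).$$
If a language $L$ uses no letter of $T$, let $T\cdot L$ be the language of all strings $tu$, where $u\in L$ and $t$ is a possibly empty word in distinct letters of $T$. Over the trivial base, the language of all strings with letters in $S$ is also denoted by $S$.

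\begin{lem}\label{rules}\
\begin{enumerate}
\item $\Om(T\cdot L)=T[\Om(L)]$.
\item If for every $p$ one of $L_p,L'_p$ contains the other, then $\Om(L\cup L')=\Om(L)\vee\Om(L')$.
\item If the extension is free and $\A\subset\Om_{V\setminus T}$, then $(R[\A])_{R\subset T}$ is a free $T$-extension of $\A$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (2) is immediate from \eqref{lang}. Part (1) follows from \eqref{lang} by induction on $|T|$.

For (3), put $S=V\setminus T$ and suppose first that $\A=\Om_S$. To a language with letters in $T$ associate the language obtained by continuing each of its words with an arbitrary word in $S$. This preserves intersections, and by \eqref{lang} it preserves the associated $\sigma$-algebras. So \eqref{free} is inherited. For general $\A$, apply Proposition \ref{exist} to $T[\Om_S]$ with the two-element base $\A\subset\Om_S$, and use only strings which end in the smaller element.
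\end{proof}

\subsection{Inserting a new factor}\
\medskip

Let $\Gamma$ act on $(X,\mu)$. From now on each $H_p$ is an infinite subgroup of $\Gamma$ and each $m_p$ is averaging. Fix a finite set $V$ of letters and a letter $y\notin V$. We work in the free $(V\cup\{y\})$-extension of $X$. For $T\subset V$ write $T^c=V\setminus T$.

By Proposition \ref{exist}, the maps $U_\gamma F=F\circ\gamma$ extend to automorphisms which commute with the $\iota_p$ and satisfy $U_\gamma U_\delta=U_{\delta\gamma}$. For $S\subset V$ let $\I_S$ be the $\sigma$-algebra of $H_y$-invariant sets in $\Om_S$. Then
\begin{equation}\label{inv}
T[\I_S]\subset\I_{S\cup T}\quad\text{for disjoint } S,T\subset V.
\end{equation}
Define an embedding $\theta$ of $\Om_V$ by
$$\theta F=\iota_y\big((U_hF)_{h\in H_y}\big).$$
It is the identity on $\I_V$. Since $m_y$ is averaging, $\int F\cdot\theta F'=\int F\cdot\E(F'|\I_S)$ for $F,F'\in\Om_S$. Hence
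\begin{equation}\label{copy}
\Om_S\perp_{\I_S}\theta\Om_S .
\end{equation}

For $T\subset V$ put $\C_T=T[\Om_{T^c}]$. By Lemma \ref{rules}(3) and Proposition \ref{exist}, the restriction of $\theta$ to $\Om_{T^c}$ extends to an isomorphism
$$\theta_T:\C_T\to T[\theta\Om_{T^c}]$$
which commutes with $\iota_p$ for $p\in T$. Informally, $\theta_T$ inserts the new factor and takes its limit after the limits in $T^c$ and before those in $T$. The following recurrence property is the main step of the paper.

\begin{prop}\label{key}
Let $A\in\Om_V$, and let $A_T\in\C_T$ for each $T\subset V$. If $A\cap\bigcap_TA_T$ has positive measure, then so does $A\cap\bigcap_T\theta_TA_T$.
\end{prop}

We first describe how the copies $\theta_T\C_T$ depend on each other. For $R\subset T\subset V$ put
$$\D_{T,R}=R\big[(T\setminus R)[\I_{T^c}]\vee\Om_{T^c}\big]\ \subset\ \C_T\cap\C_R .$$
Enumerate the subsets of $V$ as $T_1,\ldots,T_N$ in a way that respects inclusion. For $0\le r\le N$ put
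$$\EE_T^r=T[\I_{T^c}]\vee\bigvee_{i\le r,\ T_i\subset T}\D_{T,T_i}.$$

\begin{lem}\label{dep}
Let $T\subset V$.
\begin{enumerate}
\item $\theta_T$ is the identity on $T[\I_{T^c}]$, and it agrees with $\theta_R$ on $\D_{T,R}$ for $R\subset T$.
\item If $0\le r\le N$, $F\in\C_T$ and $J\in\Om_V\vee\bigvee_{i\le r}\theta_{T_i}\C_{T_i}$, then
$$\int\theta_TF\cdot J=\int\theta_T\E(F|\EE_T^r)\cdot J .$$
\item If $R=T_r\subset T$ and $F\in\EE_T^{r-1}$, then $\E(F|\C_R)\in\EE_R^{r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $S=T^c$. We use Lemma \ref{rules} throughout to pass between languages and $\sigma$-algebras.

(1) The first claim holds because $\theta$ fixes $\I_S$. By \eqref{inv}, both $\theta_T$ and $\theta_R$ are the identity on $(T\setminus R)[\I_S]$. Both equal $\theta$ on $\Om_S$, and both commute with $\iota_p$ for $p\in R$. This gives the second claim.

(2) Let $\W=\iota_y\OO_y\Om_S=\Om(\{y\}\cdot S)$. We condition $J$ first on $T[\W]$ and then on $\theta_T\C_T$.

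For $R\subset V$ put $L^R=R\cdot\{y\}\cdot R^c$. Then $\theta_R\C_R\subset\Om(L^R)$ and $\Om(L^T)=T[\W]$. The intersection of $L^T$ with the language $V$ is $T\cdot S$. Moreover
$$L^T\cap L^R\subset(T\cap R)\cdot\big((T\setminus R)\cdot S\ \cup\ \{y\}\cdot S\big).$$
Indeed, in a common string containing $y$, the letters before $y$ lie in $T\cap R$ and those after it lie in $S$. In a common string without $y$, the letters of $T$ come first, and among them the letters of $R$ come first. By \eqref{free},
\begin{equation}\label{first}
\E(J|T[\W])\in T[\Om_S]\vee\bigvee_RR\big[(T\setminus R)[\Om_S]\vee\W\big].
\end{equation}
Here $R$ ranges over the sets $T\cap T_i$, $i\le r$. These are exactly the subsets of $T$ among $T_1,\ldots,T_r$.

Now regard $T[\W]$ as a free $T$-extension of $\W$. By \eqref{copy}, the four $\sigma$-algebras $\I_S$, $\Om_S$, $\theta\Om_S$ and $\W$ form a base. Index them by $\mathsf i,\mathsf x,\mathsf x',\mathsf w$, where $\mathsf i$ is least, $\mathsf w$ is greatest, and $\mathsf x,\mathsf x'$ are incomparable. The $\sigma$-algebras on the right of \eqref{first} correspond to the languages
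$$T\cdot[\mathsf x]\qquad\text{and}\qquad R\cdot\big((T\setminus R)\cdot[\mathsf x]\cup[\mathsf w]\big).$$
The $\sigma$-algebra $\theta_T\C_T$ corresponds to $T\cdot[\mathsf x']$. Intersecting with this language gives
$$T\cdot[\mathsf i]\qquad\text{and}\qquad R\cdot\big((T\setminus R)\cdot[\mathsf i]\cup[\mathsf x']\big),$$
whose $\sigma$-algebras are $T[\I_S]$ and $\theta_T\D_{T,R}$. By \eqref{free} again, $\E(J|\theta_T\C_T)\in\theta_T\EE_T^r$. This proves (2).

(3) We have $\C_R=\Om(R\cdot R^c)$ and $F\in\C_T=\Om(T\cdot S)$. These two languages intersect in $R\cdot(T\setminus R)\cdot S$. By \eqref{free},
$$\E(F|\C_R)=\E\big(F\,\big|\,R[(T\setminus R)[\Om_S]]\big).$$
Regard $\C_T$ as a free $T$-extension of $\Om_S$, with the base $\I_S\subset\Om_S$ indexed by $\mathsf i<\mathsf x$. We are conditioning on the language $M=R\cdot(T\setminus R)\cdot[\mathsf x]$. The $\sigma$-algebra $\EE_T^{r-1}$ is generated by those of the languages
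$$T\cdot[\mathsf i]\qquad\text{and}\qquad K^Q=Q\cdot\big((T\setminus Q)\cdot[\mathsf i]\cup[\mathsf x]\big),$$
where $Q=T_i\subset T$ and $i<r$.

The intersection $M\cap(T\cdot[\mathsf i])$ is $R\cdot(T\setminus R)\cdot[\mathsf i]$. By \eqref{inv}, its $\sigma$-algebra lies in $R[\I_{R^c}]$. In a string of $M\cap K^Q$ the letters of $R\cap Q$ come first, and the string ends in $\mathsf i$ if it contains a letter of $R\setminus Q$. So
$$M\cap K^Q\subset(R\cap Q)\cdot\big((R\setminus Q)\cdot(T\setminus R)\cdot[\mathsf i]\ \cup\ (T\setminus R)\cdot[\mathsf x]\big).$$
By Lemma \ref{rules} and \eqref{inv}, the $\sigma$-algebra of the right side lies in $\D_{R,R\cap Q}$. The set $R\cap Q$ is among $T_1,\ldots,T_{r-1}$, so (3) follows from \eqref{free}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We identify the copies with the original one at a time. For $0\le r\le N$, an \emph{$r$-coupling} is a probability space together with embeddings $j$ of $\Om_V$ and $j_T$ of $\C_T$, $T\subset V$, which satisfy the following conditions:
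\begin{enumerate}
\item[(a)] $j_T=j$ on $T[\I_{T^c}]$, and $j_T=j_R$ on $\D_{T,R}$ for $R\subset T$;
\item[(b)] $j_{T_i}=j$ on $\C_{T_i}$ for $i\le r$;
\item[(c)] if $r\le s\le N$, $F\in\C_T$, and $J$ is a finite product of bounded functions from the images of $j,j_{T_1},\ldots,j_{T_s}$, then
$$\int j_TF\cdot J=\int j_T\E(F|\EE_T^s)\cdot J.$$
\end{enumerate}
By approximation, (c) extends to every integrable $J$ which is measurable with respect to these images. Call a coupling \emph{null} if $jA\cap\bigcap_Tj_TA_T$ has measure zero.

By Lemma \ref{dep}(1) and (2), the maps $j=\mathrm{id}$ and $j_T=\theta_T$ form a $0$-coupling. We have to show that it is not null. By (b) and the hypothesis, no $N$-coupling is null. It therefore suffices to prove the following.

\medskip
\noindent{\bf Claim.} \emph{If $1\le r\le N$ and there is a null $(r-1)$-coupling, then there is a null $r$-coupling.}
\medskip

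Let $\PP$ be the measure of the given coupling, and identify $\Om_V$ with its image. Put $R=T_r$ and $\EE=\EE_R^{r-1}$. By (a) and (b), each $j_T$ is the identity on $\EE_T^{r-1}$. So (c) gives $\E(j_RF|\Om_V)=\E(F|\EE)$ for $F\in\C_R$.

For a finite $\C_R$-measurable partition $\alpha$ define
$$w_\alpha=\sum_{C\in\alpha}\frac{1_C\cdot j_R1_C}{\E(1_C|\EE)},$$
where $0/0=0$. For $F\in\C_R$ we obtain
\begin{equation}\label{weight}
\E(w_\alpha\, j_RF|\Om_V)=\sum_{C\in\alpha}1_C\frac{\E(1_CF|\EE)}{\E(1_C|\EE)}=\E(F|\EE\vee\alpha).
\end{equation}
Taking $F=1$ shows that $\PP_\alpha=w_\alpha\PP$ is a probability measure which agrees with $\PP$ on $\Om_V$.

We check that every $j_T$ still preserves integrals under $\PP_\alpha$, that is,
\begin{equation}\label{marg}
\int j_TF\cdot w_\alpha\,d\PP=\int F\qquad(F\in\C_T).
\end{equation}
By (c) with $s=r$ we may assume that $F\in\EE_T^r$. If $R\not\subset T$, then $\EE_T^r=\EE_T^{r-1}$, so $j_TF=F$ and \eqref{marg} holds. If $R\subset T$, then $\EE_T^r=\EE_T^{r-1}\vee\D_{T,R}$. In this case it is enough to consider $F=F_1F_2$ with $F_1\in\EE_T^{r-1}$ and $F_2\in\D_{T,R}$. We have $j_TF=F_1\cdot j_RF_2$. By Lemma \ref{dep}(3), the function $F_1'=\E(F_1|\C_R)$ is $\EE$-measurable. Hence by \eqref{weight},
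\begin{align*}
\int j_TF\cdot w_\alpha\,d\PP&=\int F_1\,\E(F_2|\EE\vee\alpha)=\int F_1'\,\E(F_2|\EE\vee\alpha)\\
&=\int F_1'F_2=\int F_1F_2 .
\end{align*}
This proves \eqref{marg}.

The weight $w_\alpha$ is measurable with respect to the images of $j$ and $j_R$. So the identities in (c) with $s\ge r$ also hold under $\PP_\alpha$. Furthermore, \eqref{weight} and \eqref{marg} give, for $F\in\C_R$,
$$\int(F-j_RF)^2\,d\PP_\alpha=2\int F^2-2\int F\,\E(F|\EE\vee\alpha).$$
This tends to $0$ along the directed set of partitions $\alpha$.

Take the setwise limit of $\PP_\alpha$ along an ultrafilter which contains the tails of this directed set. It is a finitely additive probability, and the integral of each bounded function converges to its integral in the limit. In the completion, $j$ and the $j_T$ are embeddings, condition (a) holds, and the identities in (c) hold for $s\ge r$. Condition (b) holds for $i<r$ as before, and for $i=r$ by the last display. So this is an $r$-coupling. It is null because every $\PP$-null set is null for each $\PP_\alpha$. This proves the claim and the proposition.
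\end{proof}

\subsection{A counterexample}\
\medskip

The next example shows that the position of the largest index in Theorem \ref{dense}(1) cannot be changed in general.

\begin{prop}\label{counter}
Let $G$ be a countably infinite amenable group whose FC-centre $Z$ is finite. There is a set $A$ of density one along a left F{\o}lner sequence which contains no $\sigma$-ordered product with $\sigma(k)\ne k$, for any $k$.
\end{prop}

\begin{proof}
Write $G\setminus Z=\{c_1,c_2,\ldots\}$, and let $(\Phi_n)$ be a left F{\o}lner sequence. We choose sets $A_n=\Phi_ng_n$ inductively so that, for all $i\le n$,
$$A_nc_i\cap A_n=\emptyset,\qquad A_nc_i^{\pm1}\cap(A_1\cup\cdots\cup A_{n-1})=\emptyset .$$
The first condition fails only if $g_nc_ig_n^{-1}\in\Phi_n^{-1}\Phi_n$. This excludes finitely many cosets of the centralizer of $c_i$, which has infinite index. The second condition excludes finitely many elements. By Neumann's lemma \cite{N}, a group is not a finite union of cosets of subgroups of infinite index. So $g_n$ exists.

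The sets $A_n$ form a left F{\o}lner sequence, along which $A=\bigcup_nA_n$ has density one. If $z\in A_m$ and $zc_i\in A_n$, then $m,n<i$. Thus
\begin{equation}\label{thin}
\{z\in A:zc\in A\}\ \text{ is finite for every }c\notin Z.
\end{equation}

Suppose that $A$ contains a $\sigma$-ordered product with $j=\sigma(k)\ne k$. Let $M>|Z|$, and fix $n_i=M\sigma^{-1}(i)$ for $i\ne j,k$. The indices are in the required order whenever $0\le n_k-M\sigma^{-1}(k)<M$ and $n_j\ge Mk$. Among the $M$ possible last factors there are two, $b$ and $b'$, with $c=b^{-1}b'\notin Z$. Varying $n_j$, we obtain infinitely many $z\in A$ with $zc\in A$. This contradicts \eqref{thin}.
\end{proof}

\subsection{Proofs of the main results}\
\medskip

We prove Theorem \ref{main} in a slightly stronger form. The identity of a group is denoted by $e$.

\begin{thm}\label{general}
Let $\Gamma$, $E$ and $H_j$ be as in Theorem \ref{main}. For each $j$ let $m_j$ be an averaging mean on $H_j$. Let $\mathcal P_j$ be a countable family of subsets of $H_j$ which has finite unions of $m_j$-measure arbitrarily close to $1$. Then there are sets $D_j\in\mathcal P_j$ and infinite sets $B_j$ with $e\in B_j\subset D_j\cup\{e\}$, such that $\bigcup_kB_1\cdots B_k$ is intersective for $E$.
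\end{thm}

\begin{proof}
Let $V=\{1,\ldots,k\}$ and consider the free $V$-extension of $X$. For $g\in\prod_{j\in V}H_j$ and $h\in H_p$, let $g^{p,h}$ be obtained from $g$ by replacing its $p$-th coordinate with $h$. For words $s$ in distinct letters of $V$ define sets $Z_s(g)$ by
$$Z_\emptyset(g)=(g_1\cdots g_k)^{-1}E,\qquad Z_{ps}(g)=\iota_p\big((Z_s(g^{p,h}))_{h\in H_p}\big).$$
The set $Z_s(g)$ does not depend on the coordinates of $g$ whose indices occur in $s$. For $D\subset H_p$, let $\widehat D$ be the image under $\iota_p$ of the family which is the whole space for $h\in D$ and is empty otherwise. It has measure $m_p(D)$.

A \emph{stage} consists of an integer $k\ge0$, sets $D_j\in\mathcal P_j$ and finite sets $B_j$ with $e\in B_j\subset D_j\cup\{e\}$ for $j\le k$, such that
$$Y=\bigcap_{j\le k}\widehat D_j\ \cap\ \bigcap_s\ \bigcap_{g\in B}Z_s(g)$$
has positive measure, where $B=B_1\times\cdots\times B_k$. For $k=0$ we have $Y=E$, so there is a stage to begin with. At any stage, the terms with $s=\emptyset$ show that $B_1\cdots B_k$ is intersective for $E$. We show that a stage can be enlarged in two ways.

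\medskip
\noindent{\bf Step 1: adding an element to $B_p$.}
For $h\in D_p$ let $A_h$ be the intersection of the sets $Z_s(g^{p,h})$, over all $g\in B$ and all words $s$ without $p$. For $h\in H_p\setminus D_p$ let $A_h=\emptyset$. Then $A_h\in\Om_{V\setminus p}$ and $Y\subset\iota_p((A_h)_h)$.

Let $N_0$ be the complement of the countable union $\bigcup_{h\notin B_p}A_h$. The set $A_h\cap N_0$ is empty for all $h$ outside the finite set $B_p$, and $m_p(B_p)=0$ by Lemma \ref{means}(1). So $\iota_p((A_h)_h)\cap N_0$ is null, and hence so is $Y\cap N_0$. Therefore $Y\cap A_h$ has positive measure for some $h\in D_p\setminus B_p$. Adding this $h$ to $B_p$ gives a new stage.

\medskip
\noindent{\bf Step 2: adding the letter $y=k+1$ with $B_y=\{e\}$.}
Pass to the free $(V\cup\{y\})$-extension. By Lemma \ref{rules}(3) it contains the free $V$-extension. Extend each $g\in B$ by $g_y=e$. Consider a word $tyt'$, and let $T$ be the set of letters of $t$.

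Since the new factor stands on the right, $Z_\emptyset(g^{y,h})=U_hZ_\emptyset(g)$. The maps $U_h$ commute with the $\iota_p$, so $Z_{yt'}(g)=\theta Z_{t'}(g)$. This holds for all values of the first $k$ coordinates of $g$. As $\theta_T$ commutes with $\iota_p$ for $p\in T$, we get
$$Z_{tt'}(g)\in\C_T\qquad\text{and}\qquad Z_{tyt'}(g)=\theta_TZ_{tt'}(g).$$
For each $T\subset V$, let $A_T$ be the intersection of these sets $Z_{tt'}(g)$ over all $g\in B$, all orderings $t$ of $T$ and all words $t'$ in $T^c$. Then $Y\subset A_T$. By Proposition \ref{key}, the set $Y\cap\bigcap_T\theta_TA_T$ has positive measure. The sets $\widehat D$ with $D\in\mathcal P_y$ cover almost all of the space, so one of them meets it in positive measure. Taking this $D$ as $D_y$ gives a new stage.

\medskip
Now apply the two steps in turn, so that every letter is added and every $B_p$ is enlarged infinitely often. Each finite subset of $\bigcup_kB_1\cdots B_k$ appears at some stage, and the theorem follows.
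\end{proof}

Theorem \ref{main} is the case $\mathcal P_j=\{H_j\}$, with the means given by Lemma \ref{means}(1).

\begin{proof}[Proof of Corollary \ref{ae}]
Passing to the factor $x\mapsto(1_E(\gamma x))_{\gamma\in\Gamma}$, we may assume that $X=\{0,1\}^\Gamma$, that the action is continuous and that $E$ is clopen. The set of points satisfying the conclusion is analytic, hence measurable. Suppose that its complement in $E$ has positive measure, and let $E'$ be a compact subset of this complement with $\mu(E')>0$. Apply Theorem \ref{main} to $E'$. By compactness, some $x\in E'$ satisfies $B_1\cdots B_kx\subset E'\subset E$ for all $k$. This contradicts the choice of $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
(1) Take a left invariant mean $m$ on $G$ with $m(A)>0$. It defines a probability measure on $\beta G$ which is invariant under left multiplication. Apply Theorem \ref{general} to the closure $E$ of $A$, with all $H_i=G$. For $i<k$ let $\mathcal P_i$ be the family of left translates of $D_i$, and choose $m_i$ by Lemma \ref{means}(2). The choices for $i\ge k$ play no role.

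We obtain infinite sets $B_1,\ldots,B_{k-1}$ containing $e$, with the following property. For every finite $F\subset B_1\cdots B_{k-1}$, the set $\bigcap_{\gamma\in F}\gamma^{-1}A$ has positive mean, and so it is infinite. For $i<k$ let $(b_{i,n})_n$ enumerate $B_i\setminus\{e\}$. Choose distinct elements $b_{k,n}$ successively from these intersections, where $F$ consists of $e$ and all products $b_{1,n_1}\cdots b_{k-1,n_{k-1}}$ with $n_i\le n$.

(2) Take a two-sided invariant mean with $m(A)>0$, and let $\Gamma=G\times G^{\mathrm{op}}$ act on $\beta G$ by $(g,h)z=gzh$. For $i<j$ let $H_i=G\times\{e\}$, and let $\mathcal P_i$ consist of the left translates of $A$. For $j\le i<k$ let $H_i=\{e\}\times G^{\mathrm{op}}$, and let $\mathcal P_i$ consist of the right translates of $A$. Lemma \ref{means}(2) applies in both $G$ and $G^{\mathrm{op}}$. An element of $B_1\cdots B_{k-1}$ now acts by
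$$z\mapsto g_1\cdots g_{j-1}\,z\,h_{k-1}\cdots h_j .$$
Relabel the sets on the right of $z$ in the reverse order, and choose the sequence in position $j$ as in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Proposition \ref{counter}, (1) implies (2). If $\sigma(k)=k$, then (1) and the last assertion follow from Theorem \ref{dense}(1). It remains to treat the case where $j=\sigma(k)<k$ and the FC-centre $Z$ is infinite.

Let $A$ have positive left density. Apply Theorem \ref{main} to the left action on $\beta G$ as above, with $H_i=G$ for $i<j$ and $H_i=Z$ for $i\ge j$. We obtain infinite sets $B_1,\ldots,B_{j-1}\subset G$ and $C_{j+1},\ldots,C_k\subset Z$ such that the sets
$$\gamma^{-1}A,\qquad\gamma\in B_1\cdots B_{j-1}C_{j+1}\cdots C_k,$$
have infinite finite intersections. Let $\mathfrak p$ be a non-principal ultrafilter on $G$ containing all of them.

For $c\in Z$ the map $z\mapsto z^{-1}cz$ takes finitely many values. So it equals a constant $\varphi(c)$ on a set in $\mathfrak p$. The map $\varphi$ is injective. Given $b_i\in B_i$ and $c_i\in C_i$, the set of $z$ with
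$$b_1\cdots b_{j-1}\,z\,\varphi(c_{j+1})\cdots\varphi(c_k)=b_1\cdots b_{j-1}c_{j+1}\cdots c_k\,z\in A$$
belongs to $\mathfrak p$.

Let $(b_{i,n})_n$ enumerate $B_i$ for $i<j$ and $\varphi(C_i)$ for $i>j$. For each $n$, only finitely many of the conditions above involve elements with all indices at most $n$. Choose distinct elements $z=b_{j,n}$ satisfying them. Then $b_{1,n_1}\cdots b_{k,n_k}\in A$ whenever $n_j=\max_in_i$, as required.
\end{proof}

\end{document}
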